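\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,float,algorithm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\mmse}{mmse}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\MI}{\mathcal I}

\title{\bf Exact Minimax Sampling for High-Dimensional Generalized Linear Models under Measurement Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Covariates are known for $n$ units, but only $r$ responses can be measured. Zhang, Ning and Ruppert derived A-optimal sampling probabilities for generalized linear models (GLMs) of fixed dimension, and left open the case in which the dimension $p$ is much larger than $r$. We determine the minimax risk in that case, including its constant, over all sequential sampling schemes and all estimators. The parameter set may be any bounded set whose effective dimension is large compared with $\log n$ and small compared with $r/\log^3(en/r)$. The covariates may be correlated and non-Gaussian; we require that their quadratic forms concentrate up to an observed scale. Score each unit by its response variance times its squared scale, and let $J$ be the total of the $r$ highest scores. The minimax risk is then that of observing the parameter once in white Gaussian noise of variance $1/J$. A small pilot sample followed by the highest-scoring units attains it, whatever the structure of the parameter. For $s$-sparse coefficients the optimal prediction risk is $(2+o(1))s\log(p/s)/J$. The proofs rest on a dimension-free form of the local asymptotic minimax theorem, which holds for every covariate distribution.
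\end{abstract}

\noindent{\it Keywords:} Generalized linear models, Measurement constraints, High-dimensional estimation, Sequential design, Minimax risk

\section{Introduction}
\subsection{Motivation and Contribution}
When responses are expensive, the number that can be measured is often far smaller than the number of covariates. Estimation then depends on structure in the coefficients. Two examples illustrate this.

\bigskip\noindent
\textbf{Example 1. (Chart Review)} A hospital holds tens of thousands of coded variables for each patient. Confirming a diagnosis requires a physician to read the chart, and only a few thousand charts can be read. A sparse logistic model is to be fitted.

\noindent
\textbf{Example 2. (Lesion Counts)} Each unit has a matrix-valued scan, and the response is a count made by a specialist. A Poisson model with a low-rank coefficient matrix is to be fitted.

\bigskip
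Which units should be measured, and how small can the error be made? Zhang, Ning and Ruppert (2021) studied these questions for fixed $p$. Their OSUMC procedure minimizes the asymptotic variance within a class of weighted estimators. They proposed the case $p\gg r$ as an open problem.

Three difficulties arise in that case. First, good estimators are biased and not asymptotically normal, so there is no variance to minimize. It is not even clear that the Fisher information of a design determines its risk. Second, the best design might depend on the structure of the parameter. Third, a sequential scheme might gain by concentrating on promising coordinates. When covariates can be constructed freely, this removes a logarithmic factor in sparse recovery (Malloy and Nowak 2014; see also Arias-Castro et al.\ 2013).

We address these difficulties in turn. Theorem~\ref{T1} shows that the minimax risk of a design equals, up to an explicit error, the minimax risk of a Gaussian experiment with the same Fisher information matrix. The bound holds in finite samples, for every covariate distribution and every compact parameter set, and the dimension does not appear in it. For sparse models it is useful when $s\log(p/s)\ll r$. Expansions of the likelihood with a vanishing remainder need much stronger sparsity.

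Theorems~\ref{T2} and~\ref{T3} are the main results. They solve the design problem when the whitened covariate has the form $X=\rho(X)\xi$, where quadratic forms of $\xi$ concentrate. Define the score
$$w_\beta(x)=\rho(x)^2\,b''(x^T\beta),$$
where $b''$ is the variance function, and let $J(\beta)$ be the population value of the sum of the $r$ highest scores. No scheme, however adaptive, does better than one observation from $N(\beta,I/J(\beta))$. A pilot sample followed by the highest-scoring units does as well. The same scores are thus optimal for sparse vectors, low-rank matrices, $\ell_q$ balls and any other set satisfying our entropy condition.

For $s$-sparse coefficients, Corollary~\ref{C1} evaluates the optimal prediction risk as
$$(2+o(1))\,\frac{s\log(p/s)}{J(\beta)}.$$
To our knowledge this constant is new for logistic and Poisson regression even when all responses are observed. For logistic regression with Gaussian covariates and $n\gg r$, the optimal risk is $(8+o(1))s\log(p/s)/r$, whatever the bound on the signal strength.

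\subsection{Related Work}
Most of the theory of optimal subsampling has fixed dimension. Wang, Zhu and Ma (2018) use the responses to select the sample, and Zhang, Ning and Ruppert (2021) remove that requirement. Wang, Wang and Xiong (2022) improve OSUMC by dropping its weights. Chaudhuri et al.\ (2015) show that a pilot followed by an optimized design is nearly optimal for maximum likelihood when the budget is large compared with $p$. Wang, Wang, Zhang and Zhang (2026) treat sparse models and name diverging dimension as a direction for future work.

In high dimension, Eftekhari et al.\ (2023) and Jang et al.\ (2022) optimize designs for particular estimators in sparse linear models. Zhang (2018) and Duan and Ning (2024) obtain rates of convergence for actively learning sparse classifiers. With $p$ proportional to $r$ and Gaussian data, Kolossov et al.\ (2023) and Cui and Lu (2026) compute the exact errors of given one- and two-stage procedures, and Cui et al.\ (2019) derive bounds by the nonrigorous replica method. None of these results determines the minimax constant over all sequential schemes. For binary responses and constant $\rho$, our ranking is the uncertainty sampling heuristic of Lewis and Gale (1994).

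For fully observed data, the sparse constant is due to Donoho et al.\ (1992) for normal means. Su and Cand\`es (2016) and Guo et al.\ (2024) obtain it for linear regression with independent Gaussian covariates. For GLMs, Abramovich and Grinshtein (2016) give the minimax rate, and Bellec and Kuchibhotla (2019) give first-order expansions of convex penalized estimators. Le Cam equivalence with a Gaussian experiment (Grama and Nussbaum 1998) is a stronger conclusion than Theorem~\ref{T1}, but it can fail on classes where consistent estimation is possible (Brown and Zhang 1998).

Our proofs use the relation between mutual information and Bayes risk of Guo, Shamai and Verd\'u (2005). Replacing weak observations by Gaussian ones, one at a time, is a known technique (Korada and Montanari 2011; Krzakala et al.\ 2016; Deshpande et al.\ 2017). So is interpolation between a GLM and a Gaussian channel (Barbier et al.\ 2019). A union bound over the queries available in a random pool appears in Balcan et al.\ (2012) and Diakonikolas et al.\ (2024). To handle sequential schemes, we let the scheme itself drive the interpolation.

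\subsection{Organization of the Paper}
Section~2 gives the model and Section~3 the class of sampling schemes. Section~4 contains the three theorems. Section~5 works out sparse models, and Section~6 discusses limitations. The supplementary materials contain all proofs.

\section{Background and Setup}
Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of $(X,Y)$, with $X\in\mathbb R^p$. Given $X$, the response has density
$$f_z(y)=\exp\{yz-b(z)\},\qquad z=X^T\beta,$$
with respect to a fixed measure. The function $b$ is finite on $\mathbb R$, with $b''>0$ and $|b'''|\le b''$. Linear regression with unit variance, logistic regression and Poisson regression satisfy this. The law of $X$ does not depend on $\beta$ and is treated as known.

The loss is $\|\hat\beta-\beta\|_L^2$, where $\|v\|_L^2=v^TLv$ and $L$ is positive semidefinite. Correlated covariates are handled by whitening. If the recorded covariate is $\Sigma^{1/2}X$ and its coefficient is $u$, we put $\beta=\Sigma^{1/2}u$. Then $L=I$ gives the prediction error $\|\hat u-u\|_\Sigma^2$, while $L=\lambda_{\min}(\Sigma)\Sigma^{-1}$ gives a multiple of the A-criterion $\|\hat u-u\|^2$.

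Our benchmark is a Gaussian experiment. For positive semidefinite $M$, let $Z_M\sim N(M\beta,M)$. For a compact set $K$, define
$$G(K,M)=\inf_{\hat\beta}\sup_{\beta\in K}E_\beta\|\hat\beta(Z_M)-\beta\|_L^2 .$$
For a number $J>0$ we write $G(K,J)=G(K,JI)$. This is the minimax risk for one observation from $N(\beta,I/J)$.

\section{General Sampling Scheme}
Our lower bounds apply to every procedure of the following form, with $r\le n$.

\begin{algorithm}[H]
\begin{enumerate}
\item Observe $X_1,\dots,X_n$ and an independent random seed.
\item For $k=1,\dots,r$, choose an unmeasured unit $I_k$ by any measurable rule that uses everything observed so far, and measure $Y_{I_k}$.
\item Output any estimator $\hat\beta$ based on the observations.
\end{enumerate}
\caption{Sequential sampling under measurement constraints}\label{A1}
\end{algorithm}

Let $R^*(K)$ be the infimum of $\sup_{\beta\in K}E_\beta\|\hat\beta-\beta\|_L^2$ over all these procedures. The class includes OSUMC, deterministic subset selection, and schemes that refit after every response.

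A \emph{design} is a function $\pi:\mathbb R^p\to[0,1]$ with $nE\pi(X)\le r$. It measures each unit independently with probability $\pi(X_i)$. Let $R(K,\pi)$ be its minimax risk over all estimators. Its information matrix at $\theta$ is
$$M(\pi,\theta)=nE\{\pi(X)b''(X^T\theta)XX^T\}.$$
A design meets the budget on average. Algorithm~\ref{A2} below meets it with certainty.

\section{Optimal Sampling Procedure and Asymptotic Theory}
\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, $\preceq$ for the semidefinite order, and $B(\theta,t)$ for a closed Euclidean ball. Limits are taken as $n\to\infty$. The dimension, budget, covariate law, loss and parameter set may all depend on $n$; the constants $c,C,C_0$ do not. Put
$$\ell=\log(en/r),\qquad \cT(g)=\sup_\pi nE\{\pi(X)g(X)\}\quad(g\ge0),$$
where the supremum is over designs. Thus $\cT(g)$ is the population version of the sum of the $r$ largest values $g(X_i)$. Our Lindeberg conditions use
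$$\psi(z,t)=t^2\min\big\{1,|t|(1+\sqrt{b''(z)})\big\}\max_{|v|\le|t|}b''(z+v).$$
Given a center $\theta$, we write $\Delta=\beta-\theta$ and $\psi_\beta(x)=\psi(x^T\theta,x^T\Delta)$.

\subsection{Minimax Risk of a Design}
\begin{thm}[Gaussian approximation of the risk]\label{T1}
Let $K$ be compact, and let $\pi$ be a design with finite $M=M(\pi,\theta)$. Suppose that $\|\Delta\|_L\le\epsilon$ on $K$ and $M\succeq J_0L$, where $\epsilon,J_0>0$. Put
$$\kappa=\frac1{J_0\epsilon^2}\Big[\sup_{\beta\in K}nE\{\pi(X)\psi_\beta(X)\}+\frac1n\sup_{\beta\in K}\|\Delta\|_M^4\Big].$$
There is an absolute constant $C$ such that, for every $\eta\in(0,1)$,
$$G(K,(1+\eta)M)-C\epsilon^2\sqrt{\kappa/\eta}\ \le\ R(K,\pi)\ \le\ G(K,(1-\eta)M)+C\epsilon^2\sqrt{\kappa/\eta}.$$
\end{thm}

Suppose, for example, that $L=I$, $J_0\asymp r$, $b''$ is bounded, and unit projections of the sampled covariates have bounded third absolute moments. Then $\kappa=O(\epsilon)$. The error is therefore $o(\epsilon^2)$ as soon as $\epsilon\to0$, however slowly. The classical local asymptotic minimax theorem concerns neighborhoods of radius $O(r^{-1/2})$ in fixed dimension.

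\subsection{Optimal Sampling Weights under Measurement Constraints}
From now on $L\preceq I$, and we assume the following.

\medskip\noindent
\textbf{Condition Q.} There is a known positive function $\rho$ such that $\xi=X/\rho(X)$ satisfies
$$E\exp\{\lambda(\xi^T\Gamma\xi-\tr\Gamma)\}\le\exp(C_0\lambda^2\|\Gamma\|_F^2)$$
for all $\Gamma\succeq0$ and $|\lambda|\le1/(C_0\|\Gamma\|)$.
\medskip

This is the Hanson--Wright inequality. It holds for vectors with independent standardized sub-Gaussian coordinates (Rudelson and Vershynin 2013), with or without an intercept, and for their whitened linear images. It also holds for centered isotropic vectors with the convex concentration property (Adamczak 2015). Spherically symmetric laws satisfy it with $\rho(x)=\|x\|/\sqrt p$, so elliptical laws do after whitening.

Define
$$w_\theta(x)=\rho(x)^2b''(x^T\theta),\qquad J(\theta)=\cT(w_\theta).$$
The supremum in $J(\theta)$ is attained by the threshold design $\pi^*_\theta$. It equals one where $w_\theta>\tau$, equals zero where $w_\theta<\tau$, and is constant on ties. The threshold and the constant are chosen so that $nE\pi_\theta^*(X)=r$.

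\begin{thm}[Optimality among all sequential schemes]\label{T2}
Let $K\subseteq B(\theta,\epsilon)$ be compact, and put $w=w_\theta$, $J=J(\theta)$ and $D=J\epsilon^2$. Assume Condition Q and the following.
\begin{enumerate}[(i)]
\item $\log n=o(D)$ and $D=o(r/\ell)$.
\item $\sup_{\beta\in K}\cT(\psi_\beta)=o(D)$.
\item As $A\to\infty$,
$$\omega(A):=\limsup_n\sup_{\|u\|=1}J^{-1}\cT\big(w1\{w>AJ/r\}\{1+(\xi^Tu)^2\}\big)\to0.$$
\end{enumerate}
Then the following hold for every fixed $\eta\in(0,1)$.
\begin{enumerate}[(a)]
\item $R^*(K)\ge G(K,(1+\eta)J)-o(\epsilon^2)$.
\item If $M(\pi,\theta)\succeq cJI$ and $J_\pi:=nE(\pi w)\ge cJ$, then
$$G(K,(1+\eta)J_\pi)-o(\epsilon^2)\le R(K,\pi)\le G(K,(1-\eta)J_\pi)+o(\epsilon^2).$$
\end{enumerate}
\end{thm}

By (b), a design affects the risk only through the number $J_\pi$. If some design $\pi_0$ has $M(\pi_0,\theta)\succeq cJI$, then $(1-\gamma)\pi_\theta^*+\gamma\pi_0$ satisfies the hypotheses of (b) and has $J_\pi\ge(1-\gamma)J$. For small $\gamma$ it matches (a).

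Condition (iii) prevents a few scores from dominating the sum. Some lower bound on $D$ is also needed. If $K$ is a line segment, selecting the units that are extreme in its direction can give more information than $J$.

\subsection{Optimal Sampling Procedure}
We now remove the need for a known center. Let $\cB$ be the parameter set. We impose three conditions, in which $d$ is an effective dimension and $\epsilon^2=d/r$.
\begin{enumerate}
\item[(C1)] Condition Q holds with $C_0^{-1}\le\rho\le C_0$, and either $b''$ or $n/r$ is bounded.
\item[(C2)] $\cB\subseteq B(0,C_0)$ is compact. For $\theta\in\cB$ and $t\ge\epsilon$, the set $\cB\cap B(\theta,2t)$ can be covered by at most $e^d$ balls of radius $t$ centered in $\cB$.
\item[(C3)] $\log n=o(d)$ and $d=o(r/\ell^3)$.
\end{enumerate}
One can take $d\asymp s\log(ep/s)$ for $s$-sparse vectors, and $d\asymp k(p_1+p_2)$ for $p_1\times p_2$ matrices of rank at most $k$. There is no separate restriction on $p$.

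\begin{lem}[Consistency of the pilot]\label{pilot}
Under (C1)--(C3), for $m\le r$ there is an estimator $\tilde\beta$, based on the first $m$ units and taking finitely many values in $\cB$, such that $\sup_{\beta\in\cB}E_\beta\|\tilde\beta-\beta\|^4\le C(d/m)^2$.
\end{lem}

\begin{algorithm}[H]
Fix a small $\gamma>0$ and a large $a$.
\begin{enumerate}
\item Measure the first $m=\lceil\gamma r\rceil$ units and compute $\tilde\beta$.
\item Select each remaining unit independently with probability
$$\pi(X_i)=(1-3\gamma)\pi^*_{\tilde\beta}(X_i)+\gamma r/n .$$
If more than $r-m$ units are selected, return $\tilde\beta$. Otherwise measure them.
\item Return a minimax estimator for the second-stage design over $\cB\cap B(\tilde\beta,a\epsilon/2)$, with values in the convex hull of that set.
\end{enumerate}
\caption{Optimal sampling in high dimension}\label{A2}
\end{algorithm}

\begin{thm}[Exact minimax risk]\label{T3}
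Assume (C1)--(C3) and fix $\eta\in(0,1)$. There are $\gamma$ and $a_0$ such that, for every fixed $a\ge a_0$ and all large $n$, the following hold with $K_\theta=\cB\cap B(\theta,a\epsilon)$.
\begin{enumerate}[(a)]
\item For every $\theta\in\cB$,
$$R^*(K_\theta)\ge G(K_\theta,(1+\eta)J(\theta))-\eta\epsilon^2 .$$
\item For every $\beta\in\cB$, Algorithm~\ref{A2} satisfies
$$E_\beta\|\hat\beta-\beta\|_L^2\le G(K_\beta,(1-\eta)J(\beta))+\eta\epsilon^2 .$$
\end{enumerate}
In particular,
$$\sup_{\theta\in\cB}G(K_\theta,(1+\eta)J(\theta))-\eta\epsilon^2\le R^*(\cB)\le\sup_{\theta\in\cB}G(K_\theta,(1-\eta)J(\theta))+\eta\epsilon^2 .$$
\end{thm}

\textbf{Remarks}
\begin{itemize}
\item The additive terms are negligible when the risk has order $d/r$, as it does in Section~5.
\item For convex $K$, shrinking $K$ into itself gives $G(K,J/t)\le tG(K,J)$ for $t\ge1$. The factors $1\pm\eta$ then change the risk by a factor $1+O(\eta)$.
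\item Step 3 need not be computationally feasible for a general $\cB$. Proposition~\ref{P1} gives an explicit replacement for sparse vectors.
\end{itemize}

\section{Examples}
\subsection{Sparse Coefficients}
Let the eigenvalues of $\Sigma$ lie in $[C_0^{-1},C_0]$. Take $L=I$ and, for a fixed $B_0>0$,
$$\cB=\{\Sigma^{1/2}u:\ u\text{ has at most $s$ nonzero entries}\}\cap B(0,B_0).$$

\begin{cor}\label{C1}
Assume (C1), $s/p\to0$, and $\log n\ll s\log(p/s)\ll r/\ell^3$. Then
$$\inf\ \sup_{\beta\in\cB}J(\beta)\,E_\beta\|\hat\beta-\beta\|^2=(2+o(1))\,s\log(p/s),$$
where the infimum is over all procedures in Algorithm~\ref{A1}. It is attained by Algorithm~\ref{A2} with $\gamma\to0$ and $a\to\infty$ slowly. The same value results if the supremum is restricted to a ball of fixed radius about $\theta=\Sigma^{1/2}u$, where $u$ has $o(s)$ nonzero entries and $\limsup\|\theta\|<B_0$.
\end{cor}

\begin{prop}[An explicit estimator]\label{P1}
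In Corollary~\ref{C1}, suppose also that $\Sigma=I$, $b''$ is bounded and $s/\ell\to\infty$. Let $S$ be the second-stage sample and $M$ the information matrix of the second-stage design at $\tilde\beta$. Replace Step 3 as follows. Compute
$$T=\tilde\beta+M^{-1}\sum_{i\in S}\{Y_i-b'(X_i^T\tilde\beta)\}X_i,$$
soft-threshold $T_j$ at $\{2(1+\gamma)(M^{-1})_{jj}\log(p/s)\}^{1/2}$, and project onto $B(\tilde\beta,a\epsilon/2)$. The resulting procedure also attains the value in Corollary~\ref{C1}.
\end{prop}

\subsection{Logistic Regression}
Let $X\sim N(0,I)$, so that $\rho=1$. Write $\sigma=\|\beta\|$ and let $V\sim N(0,1)$. The optimal design measures the units with the smallest $|X_i^T\tilde\beta|$, and
$$J(\beta)=nE\{b''(\sigma V);|V|\le v\},\qquad P(|V|\le v)=r/n.$$
If $n/r\to\infty$, then $J(\beta)\sim r/4$ uniformly on $\cB$. Hence $R^*(\cB)\sim8s\log(p/s)/r$.

Theorem~\ref{T2}(b) allows exact local comparisons. Uniform sampling has $J_\pi/r=Eb''(\sigma V)$, which behaves like $(\sigma\sqrt{2\pi})^{-1}$ for large $\sigma$. Sampling in proportion to $\sqrt{b''}$, the variance factor in OSUMC, has
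$$\frac{J_\pi}r=\frac{Eb''(\sigma V)^{3/2}}{Eb''(\sigma V)^{1/2}}\longrightarrow\frac18\qquad(\sigma\to\infty).$$
For strong signals that rule needs about twice the optimal number of responses, even with the best estimator.

\subsection{Linear and Poisson Regression}
In linear regression the score is $\rho(x)^2$. If $\rho=1$, then $J=r$, and no sequential scheme improves even the constant of uniform sampling. In Poisson regression with $X\sim N(0,I)$ and bounded $n/r$, the optimal design measures the largest fitted means. Here $J(\beta)=ne^{\sigma^2/2}P(V>v-\sigma)$ with $P(V>v)=r/n$, against $re^{\sigma^2/2}$ for uniform sampling.

\section{Conclusion}
Under Condition Q, optimal sampling for a high-dimensional GLM separates into two problems. The design should maximize one scalar information total. The structure of the parameter enters only through a Gaussian denoising problem at the resulting noise level.

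Several questions remain. Theorem~\ref{T1} evaluates designs for arbitrary covariates, but we prove optimality among sequential schemes only under Condition Q. This excludes populations whose subgroups have substantially different covariance shapes. Our estimators use the covariate law, and the general one is not computationally efficient. Finally, we have treated estimation of the whole coefficient vector. We have not treated confidence intervals for single coefficients.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Abramovich, F. and Grinshtein, V. (2016). Model selection and minimax estimation in generalized linear models. \emph{IEEE Trans. Inform. Theory} 62.

Adamczak, R. (2015). A note on the Hanson--Wright inequality for random vectors with dependencies. \emph{Electron. Commun. Probab.} 20.

Arias-Castro, E., Cand\`es, E. and Davenport, M. (2013). On the fundamental limits of adaptive sensing. \emph{IEEE Trans. Inform. Theory} 59.

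Balcan, M.-F., Blais, E., Blum, A. and Yang, L. (2012). Active property testing. \emph{FOCS}.

Barbier, J., Krzakala, F., Macris, N., Miolane, L. and Zdeborov\'a, L. (2019). Optimal errors and phase transitions in high-dimensional generalized linear models. \emph{PNAS} 116.

Bellec, P. and Kuchibhotla, A. (2019). First order expansion of convex regularized estimators. \emph{NeurIPS}.

Birg\'e, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42.

Brown, L. and Zhang, C.-H. (1998). Asymptotic nonequivalence of nonparametric experiments when the smoothness index is 1/2. \emph{Ann. Statist.} 26.

Chatterjee, S. (2005). An error bound in the Sudakov--Fernique inequality. arXiv:math/0510424.

Chaudhuri, K., Kakade, S., Netrapalli, P. and Sanghavi, S. (2015). Convergence rates of active learning for maximum likelihood estimation. \emph{NeurIPS}.

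Cui, H. and Lu, Y. M. (2026). Asymptotic theory of iterated empirical risk minimization, with applications to active learning. arXiv:2601.23031.

Cui, H., Saglietti, L. and Zdeborov\'a, L. (2019). Large deviations for the perceptron model and consequences for active learning. arXiv:1912.03927.

Deshpande, Y., Abbe, E. and Montanari, A. (2017). Asymptotic mutual information for the balanced binary stochastic block model. \emph{Inf. Inference} 6.

Diakonikolas, I., Kane, D. and Ma, M. (2024). Active learning of general halfspaces: label queries vs membership queries. \emph{NeurIPS}.

Donoho, D., Johnstone, I., Hoch, J. and Stern, A. (1992). Maximum entropy and the nearly black object. \emph{J. R. Stat. Soc. B} 54.

Duan, J. and Ning, Y. (2024). Active subsampling for measurement-constrained M-estimation of individualized thresholds with high-dimensional data. Preprint.

Eftekhari, H., Banerjee, M. and Ritov, Y. (2023). Design of $c$-optimal experiments for high-dimensional linear models. \emph{Bernoulli} 29.

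Grama, I. and Nussbaum, M. (1998). Asymptotic equivalence for nonparametric generalized linear models. \emph{Probab. Theory Related Fields} 111.

Guo, D., Shamai, S. and Verd\'u, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51.

Guo, Y., Ghosh, S., Weng, H. and Maleki, A. (2024). A note on the minimax risk of sparse linear regression. Preprint.

Jang, K., Zhang, C. and Jun, K.-S. (2022). PopArt: efficient sparse regression and experimental design for optimal sparse linear bandits. \emph{NeurIPS}.

Kolossov, G., Montanari, A. and Tandon, P. (2023). Towards a statistical theory of data selection under weak supervision. arXiv:2309.14563.

Korada, S. and Montanari, A. (2011). Applications of the Lindeberg principle in communications and statistical learning. \emph{IEEE Trans. Inform. Theory} 57.

Krzakala, F., Xu, J. and Zdeborov\'a, L. (2016). Mutual information in rank-one matrix estimation. \emph{IEEE Information Theory Workshop}.

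Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.} 1.

Lewis, D. and Gale, W. (1994). A sequential algorithm for training text classifiers. \emph{SIGIR}.

Malloy, M. and Nowak, R. (2014). Near-optimal adaptive compressed sensing. \emph{IEEE Trans. Inform. Theory} 60.

Reeves, G., Pfister, H. and Dytso, A. (2018). Mutual information as a function of matrix SNR for linear Gaussian channels. \emph{ISIT}.

Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.} 18.

Su, W. and Cand\`es, E. (2016). SLOPE is adaptive to unknown sparsity and asymptotically minimax. \emph{Ann. Statist.} 44.

Wang, H., Zhu, R. and Ma, P. (2018). Optimal subsampling for large sample logistic regression. \emph{J. Amer. Statist. Assoc.} 113.

Wang, J., Wang, H. and Xiong, S. (2022). Unweighted estimation based on optimal sample under measurement constraints. arXiv:2210.04079.

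Wang, J., Wang, H., Zhang, Q. and Zhang, H. H. (2026). Scale-invariant optimal sampling for rare-events data with sparse models. arXiv:2608.22597.

Zhang, C. (2018). Efficient active learning of sparse halfspaces. \emph{COLT}.

Zhang, T., Ning, Y. and Ruppert, D. (2021). Optimal sampling for generalized linear models under measurement constraints. \emph{J. Comput. Graph. Statist.} 30; arXiv:1907.07309.
\par}

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{A\arabic{section}}
\begin{center}{\Large\bf Supplementary Materials}\end{center}

\section{Extra Notation and Auxiliary Results}
For a fixed design and for the Gaussian experiment, the minimax risk over a compact $K$ is the supremum of the Bayes risks. This is the standard minimax theorem: the laws are continuous in total variation, the loss is continuous and convex, and estimators may be confined to the convex hull of $K$. We therefore let $\beta$ have an arbitrary prior on $K$. All bounds are uniform in that prior.

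We write $\MI$ for mutual information and $\mmse(\cE)=E\tr\{L\Cov(\beta\mid\cE)\}$ for the Bayes risk given data $\cE$. Each Gaussian observation $Z_P$ has its own independent noise. The pair $(Z_P,Z_Q)$ is equivalent to $Z_{P+Q}$, since the sum is sufficient.

Let $\Gamma(P)=E\Cov(\beta\mid\cE,Z_P)$. We use two standard identities (Guo, Shamai and Verd\'u 2005; Reeves et al.\ 2018). Along any segment $P+uQ$ in the positive semidefinite cone, with $V_u=\Cov(\beta\mid\cE,Z_{P+uQ})$,
\begin{equation}\label{immse}
\frac d{du}\MI(\beta;\cE,Z_{P+uQ})=\tfrac12\tr\{Q\Gamma(P+uQ)\},\qquad
\frac d{du}\Gamma(P+uQ)=-E(V_uQV_u).
\end{equation}

\begin{lem}\label{gauss}
Let $P,Q\succeq0$, suppose that $\|\Delta\|_Q^2\le q$ on $K$, and put $\bar q=\min(1,q)$. Then
$$0\preceq\Gamma(P)-\Gamma(P+Q)\preceq\bar q\,\Gamma(P),\qquad
\big|\MI(\beta;Z_Q\mid\cE,Z_P)-\tfrac12\tr\{Q\Gamma(P)\}\big|\le\tfrac12q\bar q .$$
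If $P$ is invertible, then $\Gamma(P)\preceq P^{-1}$.
\end{lem}
\begin{proof}
We have $0\preceq V_uQV_u\preceq\tr(QV_u)V_u\preceq qV_u$. Integrating the second identity in \eqref{immse}, and using $\Gamma(P+Q)\succeq0$, gives the first claim. Integrating the first identity then gives the second claim. The last holds because the estimator $P^{-1}Z_P$ has error covariance $P^{-1}$.
\end{proof}

\begin{lem}\label{compare}
Let $h>0$. If $|\MI(\beta;\cE,Z_{uL})-\MI(\beta;\cE',Z_{uL})|\le e_0$ for $u=0$ and $u=h$, then
$$\mmse(\cE,Z_{hL})\le\mmse(\cE')+4e_0/h .$$
\end{lem}
\begin{proof}
Call the two informations $F_1(u)$ and $F_2(u)$. By \eqref{immse}, their derivatives are half the corresponding Bayes risks, which are nonincreasing in $u$. Hence
$$\tfrac h2\mmse(\cE,Z_{hL})\le F_1(h)-F_1(0)\le F_2(h)-F_2(0)+2e_0\le\tfrac h2\mmse(\cE')+2e_0.\qedhere$$
\end{proof}

\begin{lem}[Information in one response]\label{one}
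Fix $z$. Let $t$ be a bounded random variable, and let $Y$ have density $f_{z+t}$ given $t$. For an absolute constant $C$,
$$\big|\MI(t;Y)-\tfrac12b''(z)\Var(t)\big|\le CE\psi(z,t).$$
\end{lem}
\begin{proof}
Put $v=b''(z)$, $t_0=1/(1+\sqrt v)$ and $F=\{|t|\le t_0\}$. Let $\bar t=E(t\mid F)$, or $\bar t=0$ if $P(F)=0$, and put $V_F=E\{(t-\bar t)^2;F\}$. Then
$$V_F\le\Var(t)\le V_F+4E(t^2;F^c).$$
Since $vt^2\le\psi(z,t)$ on $F^c$, it suffices to compare $\MI(t;Y)$ with $vV_F/2$.

Let $g(u)=b(z+u)-b(z)-b'(z)u$. Since $|b'''|\le b''$, for $|u|\le3$ we have
$$g''(u)=v+O(v|u|),\quad g'(u)=vu+O(vu^2),\quad g(u)=\tfrac12vu^2+O(v|u|^3).$$

For the upper bound, use $\MI(t;Y)\le E\,\mathrm{KL}(f_{z+t}\|f_{z+\bar t})$. The divergence equals $\frac12g''(t^*)(t-\bar t)^2$ for some $t^*$ between $t$ and $\bar t$. On $F^c$ it is at most $2\psi(z,t)$. On $F$ it is at most $\frac12v(t-\bar t)^2+Cv(|t|^3+|\bar t|^3)$. Jensen's inequality gives $|\bar t|^3\le E(|t|^3\mid F)$, and the upper bound follows.

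For the lower bound, $\MI(t;Y)\ge P(F)\MI(t;Y\mid F)$, so we may assume $|t|\le t_0$. Let $t'$ be an independent copy of $t$. For each $t$, apply the variational formula for the divergence of $f_{z+t}$ from the marginal law of $Y$, with test function $y\mapsto(t-\bar t)\{y-b'(z)\}$. This gives
$$\MI(t;Y)\ge E\{(t-\bar t)g'(t)\}-E\log E(e^U\mid t),\qquad U=g(t'+t-\bar t)-g(t').$$
Since $|U|\le Cvt_0^2\le C$, the subtracted term is at most $EU+CEU^2$. The expansions give
$$E\{(t-\bar t)g'(t)\}=v\Var(t)+O(vE|t|^3),\qquad EU=\tfrac12v\Var(t)+O(vE|t|^3).$$
Finally, $EU^2\le Cv^2Et^4\le Cv^{3/2}E|t|^3$, while $\psi(z,t)\ge(v+v^{3/2})|t|^3$ on $F$.
\end{proof}

\section{Proof of Theorem \ref{T1}}
All risks lie in $[0,\epsilon^2]$, and they vanish if $\kappa=0$. We may therefore assume $0<\kappa\le\eta$. Put $e_0=\kappa J_0\epsilon^2$.

Let $O_i$ consist of $X_i$, its sampling indicator, and its response if measured. Let $\cE_k=(O_1,\dots,O_k)$. Suppose that $\cE$ is independent of a record $O$ given $\beta$. Apply Lemma~\ref{one} conditionally on $\cE$ and on the covariate in $O$. That covariate is independent of $(\beta,\cE)$, so
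\begin{equation}\label{record}
\Big|\MI(\beta;O\mid\cE)-\frac1{2n}\tr\{ME\Cov(\beta\mid\cE)\}\Big|\le Ce_0/n.
\end{equation}
By Lemma~\ref{gauss}, the same bound holds with $Z_{M/n}$ in place of $O$. Replacing the records one at a time gives
\begin{equation}\label{swap}
|\MI(\beta;\cE_k,Z_P)-\MI(\beta;Z_{kM/n},Z_P)|\le Ce_0\qquad(k\le n,\ P\succeq0).
\end{equation}

\emph{Lower bound.} Apply Lemma~\ref{compare} with $h=\eta J_0$. Since $M+hL\preceq(1+\eta)M$,
$$\mmse(Z_{(1+\eta)M})\le\mmse(\cE_n)+C\epsilon^2\kappa/\eta .$$

\emph{Upper bound.} For $h>0$, put $\Gamma_k=E\Cov(\beta\mid\cE_k)$ and $\Gamma_k'=E\Cov(\beta\mid\cE_k,Z_{hL})$. Let $k_0=\lceil(1-\eta)n\rceil$. For $k_0\le k\le n$, Lemma~\ref{compare} and \eqref{swap} give
\begin{equation}\label{withside}
\tr(L\Gamma_k')\le\mmse(Z_{(1-\eta)M})+Ce_0/h .
\end{equation}
It remains to remove $Z_{hL}$. Introduce one further record $O_{n+1}$. By the chain rule,
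\begin{align*}
\sum_{k=k_0}^n&\{\MI(\beta;O_{k+1}\mid\cE_k)-\MI(\beta;O_{k+1}\mid\cE_k,Z_{hL})\}\\
&=\MI(\beta;Z_{hL}\mid\cE_{k_0})-\MI(\beta;Z_{hL}\mid\cE_{n+1})\le h\epsilon^2/2 .
\end{align*}
The sum has at least $\eta n$ terms. By \eqref{record}, some $k$ in this range satisfies
$$\tr\{M(\Gamma_k-\Gamma_k')\}\le h\epsilon^2/\eta+Ce_0 .$$
Now $\Gamma_k\succeq\Gamma_k'$ and $J_0L\preceq M$. Together with \eqref{withside}, this yields
$$\mmse(\cE_n)\le\tr(L\Gamma_k)\le\mmse(Z_{(1-\eta)M})+\frac{Ce_0}h+\frac{h\epsilon^2}{\eta J_0}+\frac{Ce_0}{J_0}.$$
Choose $h=J_0\sqrt{\kappa\eta}$. Taking suprema over priors proves both bounds.\qed

\section{Proof of Theorem \ref{T2}}
\subsection{Sums over Selected Units}
For any scheme and any $g\ge0$,
\begin{equation}\label{select}
E\sum_{k=1}^rg(X_{I_k},\beta)\le\sup_{\beta\in K}\cT(g(\cdot,\beta)).
\end{equation}
Indeed, for each $\beta$ the function $x\mapsto n^{-1}\sum_iP_\beta(i\text{ is measured}\mid X_i=x)$ is a design.

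In computing $\cT$ we may take $nE\pi=r$. Then $n\pi/r$ is a probability density bounded by $n/r$. Jensen's inequality gives $\lambda\cT(g)/r\le\log\{(n/r)Ee^{\lambda g}\}$ for $\lambda>0$. With Condition Q, optimizing over $\lambda$ gives
\begin{equation}\label{quad}
\cT(|\xi^T\Gamma\xi-\tr\Gamma|)\le Cr(\|\Gamma\|_F\sqrt\ell+\|\Gamma\|\ell)\qquad(\Gamma\succeq0).
\end{equation}
Condition Q also implies $E\xi\xi^T=I$ and $Ee^{c(\xi^Tu)^2}\le2$ for unit $u$. Under the density $n\pi/r$, the mean of $e^{c(\xi^Tu)^2/\ell}$ is thus at most $(2n/r)^{1/\ell}\le e$. Consequently
\begin{equation}\label{moments}
\cT(|\xi^Tu|^k)\le r(Ck\ell)^{k/2}\qquad(\|u\|=1,\ k\ge1).
\end{equation}

\subsection{Proof of Part (a)}
Fix a scheme and a prior. Write $w_k$ and $\xi_k$ for the values of $w$ and $\xi$ at unit $I_k$, and put $W_k=w_1+\dots+w_k$. We start from a Gaussian observation of precision slightly above $J$. Each time the scheme measures a response, we reduce that precision by $w_k$. We will show that the total information hardly changes.

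\medskip\noindent\emph{Step 1: the total score.}
The threshold $\tau$ of $\pi^*_\theta$ satisfies $J=r\tau+nE(w-\tau)_+$, and every scheme has
$$W_r\le r\tau+\sum_{i=1}^n(w(X_i)-\tau)_+ .$$
Split the sum according to whether $w(X_i)\le AJ/r$, where $A\ge1$. The first part has variance at most $AJ^2/r=o(J^2)$. Since $AJ/r\ge\tau$, the function $1\{w>AJ/r\}$ is a design. The second part therefore has mean at most $\{\omega(A)+o(1)\}J$. Letting $A\to\infty$ shows that $P\{W_r>(1+\eta)J\}\to0$, uniformly over schemes.

Stop the scheme just before any measurement that would make $W_k>(1+\eta)J$, and in that case output $\theta$. This raises the risk by at most $o(\epsilon^2)$. After stopping, set $w_k=0$ and observe nothing. Such steps contribute zero below.

\medskip\noindent\emph{Step 2: interpolation.}
Let $\cF_k$ contain all covariates, the seed and the first $k$ measured responses. The posterior given $\cF_k$ is proportional to the prior times the likelihood of those responses. It therefore depends only on the measured pairs $(X_{I_j},Y_{I_j})_{j\le k}$.

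For $u\in\{0,\eta J\}$, define
$$P_k=\{(1+2\eta)J-W_k\}I+uL\succeq\eta JI,\qquad\Psi_k=\MI(\beta;\cF_k,Z_{P_k}).$$
Both $I_k$ and $P_k$ are $\cF_{k-1}$-measurable, and $P_{k-1}=P_k+w_kI$. The chain rule gives
$$\Psi_k-\Psi_{k-1}=\MI(\beta;Y_{I_k}\mid\cF_{k-1},Z_{P_k})-\MI(\beta;Z_{w_kI}\mid\cF_{k-1},Z_{P_k}).$$
Define
$$\Gamma_k=E\{\Cov(\beta\mid\cF_{k-1},Z_{P_{k-1}})\mid\cF_{k-1}\},$$
and define $\Gamma_k'$ in the same way with $P_k$ in place of $P_{k-1}$.

Apply Lemmas~\ref{one} and~\ref{gauss} conditionally. The two informations above have leading terms $\frac12E(w_k\xi_k^T\Gamma_k'\xi_k)$ and $\frac12E(w_k\tr\Gamma_k')$. Lemma~\ref{gauss} also gives
$$0\preceq\Gamma_k'-\Gamma_k\preceq\min(1,w_k\epsilon^2)\Gamma_k',$$
and $\Gamma_k'\preceq E(\Delta\Delta^T\mid\cF_{k-1})$. It follows that
\begin{align}
|\Psi_k-\Psi_{k-1}|\le{}&E\big(w_k|\xi_k^T\Gamma_k\xi_k-\tr\Gamma_k|\big)+CE\psi_\beta(X_{I_k})\notag\\
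&+CE\big[w_k\min(1,w_k\epsilon^2)\{\epsilon^2+(\xi_k^T\Delta)^2\}\big].\label{step}
\end{align}

We sum over $k$ and use \eqref{select}. The second terms total $o(D)$ by (ii). On $\{w_k>AJ/r\}$, the first and third terms total at most $C\{\omega(A)+o(1)\}D$. On $\{w_k\le AJ/r\}$, the third terms total at most $CA^2D^2\ell/r=o(D)$, by \eqref{moments} and (i). What remains is at most
\begin{equation}\label{remaining}
\frac{AJ}r\,E\sum_k|\xi_k^T\Gamma_k\xi_k-\tr\Gamma_k| .
\end{equation}

\medskip\noindent\emph{Step 3: the effect of adaptive selection.}
The matrix $\Gamma_k$ is a fixed function of the first $k-1$ measured pairs. Extend this function by zero to histories whose total score exceeds $(1+\eta)J$. Lemma~\ref{gauss} gives the deterministic bounds
$$\tr\Gamma_k\le\epsilon^2,\qquad\|\Gamma_k\|\le\frac1{\eta J},\qquad\|\Gamma_k\|_F^2\le\frac{\epsilon^2}{\eta J}.$$

For a deterministic sequence $\mathbf i=(i_1,\dots,i_r)$ of distinct indices, let $S(\mathbf i)$ be the sum in \eqref{remaining} computed along that sequence. Here $X_{i_k}$ is independent of the preceding pairs. Successive conditioning and Condition Q give
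$$Ee^{\lambda S(\mathbf i)}\le\big[2\exp\{C_0\lambda^2\epsilon^2/(\eta J)\}\big]^r\qquad(0<\lambda\le\eta J/C_0).$$
There are at most $n^r$ sequences, so
$$E\max_{\mathbf i}S(\mathbf i)\le\frac r\lambda\Big\{\log(2n)+\frac{C_0\lambda^2\epsilon^2}{\eta J}\Big\}.$$
This maximum bounds the sum along the adaptively chosen sequence. Take $\lambda=J\sqrt{(\log n)/D}$, which is admissible for large $n$ by (i). Then \eqref{remaining} is $O(A\sqrt{D\log n})=o(D)$. Letting $n\to\infty$ and then $A\to\infty$, we obtain
\begin{equation}\label{conserved}
|\Psi_r-\Psi_0|=o(D).
\end{equation}

\medskip\noindent\emph{Step 4: from information to risk.}
Let $\cE=Z_{(1+2\eta)JI}$ and $\cE'=(\cF_r,Z_{\{(1+2\eta)J-W_r\}I})$. Equation~\eqref{conserved} is the hypothesis of Lemma~\ref{compare} with $h=\eta J$ and $e_0=o(D)$. Since $L\preceq I$,
$$\mmse(Z_{(1+3\eta)JI})\le\mmse(\cE')+o(\epsilon^2)\le\mmse(\cF_r)+o(\epsilon^2).$$
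Take the supremum over priors and replace $\eta$ by $\eta/3$.\qed

\subsection{Proof of Part (b)}
Write $M=M(\pi,\theta)$. By (iii) and \eqref{moments}, $\|\Delta\|_M^2\le CD\ell$ on $K$. Since $\ell^2\le Cn/r$, we get $\|\Delta\|_M^4/n\le CD^2/r=o(D)$. With (ii), Theorem~\ref{T1} therefore applies with $J_0=cJ$ and $\kappa\to0$. It remains to replace $M$ by $J_\pi I$.

Suppose that $\Gamma\succeq0$, $\tr\Gamma\le\epsilon^2$ and $\|\Gamma\|\le2/(cJ)$. Then
\begin{align*}
|\tr\{(M-J_\pi I)\Gamma\}|&\le\cT(w|\xi^T\Gamma\xi-\tr\Gamma|)\\
&\le CA(\sqrt{D\ell}+\ell)+\{\omega(A)+o(1)\}D .
\end{align*}
Here we used \eqref{quad} where $w\le AJ/r$, and the spectral decomposition of $\Gamma$ elsewhere. As $A$ is arbitrary and $\ell=o(D)$, the left side is $o(D)$ uniformly in $\Gamma$.

For $t\in[1/2,2]$ and $u\ge0$, every matrix on the segment from $tM+uL$ to $tJ_\pi I+uL$ dominates $cJI/2$. Lemma~\ref{gauss} and \eqref{immse} give
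$$|\MI(\beta;Z_{tM+uL})-\MI(\beta;Z_{tJ_\pi I+uL})|=o(D).$$
Apply Lemma~\ref{compare} in both directions with $h=c\eta J$. Since $hL\preceq\eta M$ and $hL\preceq\eta J_\pi I$,
$$G(K,(t+\eta)M)\le G(K,tJ_\pi)+o(\epsilon^2),\qquad G(K,(t+\eta)J_\pi)\le G(K,tM)+o(\epsilon^2).$$
For $\eta\le1/4$, use $t=1-2\eta$ in the first inequality and $t=1+\eta$ in the second. Combining these with Theorem~\ref{T1} and renaming $\eta$ proves (b).\qed

\section{Proofs of Lemma \ref{pilot} and Theorem \ref{T3}}
Under (C1), the unit projections of $X$ are uniformly sub-Gaussian and have second moments bounded below. By the Cauchy--Schwarz inequality, there is a constant $z_0$ such that
\begin{equation}\label{bulk}
E\{(X^Tu)^2;\ |X^T\beta|\le z_0,\ |X^T\beta'|\le z_0\}\ge c
\end{equation}
for all unit $u$ and $\beta,\beta'\in\cB$. Also, $b''(0)e^{-|z|}\le b''(z)\le b''(0)e^{|z|}$.

\subsection{Proof of Lemma \ref{pilot}}
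The Hellinger affinity of $f_z$ and $f_{z'}$ is $\exp[b((z+z')/2)-\{b(z)+b(z')\}/2]$. Their squared Hellinger distance is thus at most $C(z-z')^2e^{|z|+|z'|}$. It is at least $c(z-z')^2$ when $|z|,|z'|\le z_0$. By \eqref{bulk}, the Hellinger distance $\mathsf h(\beta,\beta')$ between the laws of $(X,Y)$ is comparable to $\|\beta-\beta'\|$ on $\cB$. Iterating (C2) a bounded number of times, every Hellinger ball of radius $2t$, with $t\ge C\epsilon$, is covered by $e^{Cd}$ balls of radius $t$.

We use the following theorem of Le Cam (1973) and Birg\'e (2006). Suppose that the logarithms of these local covering numbers are at most $d'\ge1$ for all $t\ge\sqrt{d'/m}$. Then $m$ independent observations give an estimator, with values in a finite net, such that $P\{\mathsf h^2(\tilde\beta,\beta)>ud'/m\}\le Ce^{-cu}$ for all $u\ge C$. Since $m\epsilon^2\le d$, this applies with $d'=Cd$. Integrating the tail proves the lemma.\qed

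\subsection{Proof of Theorem \ref{T3}}
We first check the hypotheses of Theorem~\ref{T2} on balls of radius $a\epsilon$ about $\theta\in\cB$. By \eqref{bulk}, the uniform design $\pi_0=r/n$ has $M(\pi_0,\theta)\succeq crI$, and $J(\theta)\ge cr$.

If $b''$ is bounded, then $w$ is bounded and $\psi(z,t)\le C|t|^3$. If $n/r$ is bounded, then $\cT(g)\le CrEg$, all moments of $w$ are bounded, and $\psi(z,t)\le C|t|^3e^{2|z|+|t|}$. In both cases $J(\theta)\asymp r$ and (iii) holds. Using \eqref{moments} in the first case and H\"older's inequality in the second, we have, for $\|\beta-\theta\|\le a\epsilon$,
\begin{equation}\label{cont}
\cT(\psi_\beta)=O(r\epsilon^3\ell^{3/2})=o(d),\qquad|J(\beta)-J(\theta)|\le\cT(|w_\beta-w_\theta|)=O(r\epsilon\sqrt\ell)=o(r).
\end{equation}
Since $D\asymp d$, conditions (i) and (ii) follow from (C3). Theorem~\ref{T2} applies along every sequence of centers, so its conclusions are uniform in $\theta$. This proves (a).

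For (b), fix $\beta$ and condition on the pilot, with $\tilde\beta=\theta$. The remaining $n'=n-m$ units are independent of the pilot. We apply Theorem~\ref{T2}(b) to them with budget $r'=rn'/n$; that part does not require an integer budget. The second-stage design has
$$M\succeq c\gamma rI,\qquad J_\pi\ge(1-5\gamma)J(\theta).$$
Its expected size is at most $(1-2\gamma)r$. By Chebyshev's inequality, it exceeds $r-m$ with probability $o(1)$.

Suppose that $\|\theta-\beta\|\le a\epsilon/2$. The set in Step 3 then contains $\beta$ and lies in $K_\beta$, and the loss is at most $a^2\epsilon^2$. By Theorem~\ref{T2}(b) and \eqref{cont}, the conditional risk is at most
$$G(K_\beta,(1-7\gamma)J(\beta))+o(\epsilon^2).$$

If $\|\theta-\beta\|>a\epsilon/2$, the loss is at most $4\|\theta-\beta\|^2$. By Lemma~\ref{pilot}, this event contributes at most
\begin{equation}\label{badpilot}
16E\|\tilde\beta-\beta\|^4/(a\epsilon)^2\le C\epsilon^2/(\gamma a)^2 .
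\end{equation}
Choose $\gamma=\eta/7$ and then $a_0$ large enough.\qed

\section{Proofs for Section 5}
Put $H=\log(p/s)$. The set $\cB$ lies in $\binom ps$ subspaces of dimension $s$. Thus (C2) holds with $d=\log\binom ps+s\log5\sim sH$.

\subsection{Proof of Corollary \ref{C1}}
By Theorem~\ref{T3} and \eqref{cont}, it suffices to prove two statements for $J\asymp r$ and large fixed $a$. The first is $JG(K_\theta,J)\le(2+o(1))sH$ for all $\theta\in\cB$. The second is the reverse inequality for the centers in the corollary, which include zero.

\medskip\noindent\emph{Upper bound.}
Take any prior on $K_\theta$, and reveal a subspace that contains $\beta$. Given that subspace, the Gaussian law maximizes the information subject to a bound on the total variance. Hence
$$\MI(\beta;Z_{JI})\le\log\binom ps+\frac s2\log(1+Ja^2\epsilon^2/s)=(1+o(1))sH .$$
By \eqref{immse} and monotonicity of the Bayes risk, $J\mmse(Z_{JI})\le2\MI(\beta;Z_{JI})$.

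\medskip\noindent\emph{Lower bound.}
Let $v_j=\Sigma^{1/2}e_j/\sqrt{\Sigma_{jj}}$ and fix a small $\delta>0$. Since $\sum_k(v_j^Tv_k)^2\le C$, each $j$ has at most $C/\delta^2$ indices $k$ with $|v_j^Tv_k|>\delta$.

Let $s'\sim s$ be $s$ minus the number of nonzero entries of $u$. Choose $s'$ disjoint blocks of $\lfloor p/s\rfloor$ indices. Within each block, greedily select $N$ indices with pairwise $|v_j^Tv_k|\le\delta$, where $\log N\sim H$. Put $\mu^2=2(1-4\delta)\log N$ and use the prior
$$\beta=\theta+\mu J^{-1/2}\sum_{l=1}^{s'}\zeta_lv_{j_l}.$$
The signs $\zeta_l$ and the indices $j_l$, one from each block, are independent and uniform. For large $a$ and $n$ this prior is supported on $K_\theta$. It has mean $\theta$ and $E\|\Delta\|^2=s'\mu^2/J$.

Consider one block, and reveal all the others. The observation reduces to $Z=\mu\zeta v_j+g$, where $g\sim N(0,I)$. The posterior probability $q_k$ of index $k$ is proportional to $\cosh(\mu v_k^TZ)$. For the true index, the logarithm of this weight is at most $\mu^2+O_P(\mu)$. For the other indices,
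$$\log\sum_{k\ne j}\cosh(\mu v_k^TZ)\ge\log\sum_{k\ne j}e^{\mu v_k^Tg}-\delta\mu^2-\log2 .$$

The logarithm on the right is $\mu$-Lipschitz in $g$, so it is within $O_P(\mu)$ of its mean. The expected log-sum-exp of a centered Gaussian vector is nondecreasing in the variances of its pairwise differences (Chatterjee 2005). The mean is therefore at least its value for independent $N(0,1-\delta)$ variables. Put $\mu'=\mu\sqrt{1-\delta}$. Among $N-1$ independent standard normals, $Ne^{-\mu'^2/2-o(H)}$ exceed $\mu'$ with probability tending to one. By the same concentration bound, the mean is at least $\log N+\mu'^2/2-o(H)$. Consequently
$$\log q_j\le\tfrac12(1+3\delta)\mu^2-\log N+o_P(H)\le-\delta\log N+o_P(H).$$

It follows that $E\sum_kq_k^2=Eq_j\to0$, and hence
$$E\|E(\zeta v_j\mid Z)\|^2\le E\sum_kq_k^2+\delta=\delta+o(1).$$
By Jensen's inequality, the same bound holds when the other blocks are not revealed. The blocks are disjoint and $\Sigma$ has bounded condition number. Thus
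$$E\|E(\Delta\mid Z_{JI})\|^2\le C\{\delta+o(1)\}s'\mu^2/J .$$
The Bayes risk is therefore at least $\{1-C\delta-o(1)\}2sH/J$. Let $\delta\to0$. A diagonal choice of $\eta$, $\gamma$ and $a$ in Theorem~\ref{T3} completes the proof.\qed

\subsection{Proof of Proposition \ref{P1}}
An inaccurate pilot is handled by \eqref{badpilot}, and an oversized second stage contributes $o(\epsilon^2)$. We may therefore condition on $\tilde\beta=\theta$ with $\|\Delta\|\le a\epsilon/2$, and ignore the cap on the sample size. The final projection can then only reduce the loss. Constants in this proof may depend on $\gamma$ and $a$.

Write $T=\beta+\nu+N$, where $\nu$ is the bias and $EN=0$. We have $M\succeq crI$ and $|b'''|\le C$. Taylor's theorem and \eqref{moments} give
$$\|\nu\|\le\frac Cr\sup_{\|u\|=1}\cT\big((X^T\Delta)^2|X^Tu|\big)\le C\epsilon^2\ell^{3/2}=o(\epsilon).$$
Soft thresholding is $1$-Lipschitz, so we may discard $\nu$.

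Fix $j$, and put $v=M^{-1}e_j$ and $\sigma_j^2=v^TMv$. Then $\|v\|^2\le C\sigma_j^2/r$ and $\sigma_j^2\le C/r$. The variable $N_j$ is a centered sum of $n'$ independent copies of
$$U=1\{\text{selected}\}\{Y-b'(X^T\theta)\}X^Tv .$$
Since $b''$ is bounded, $Y-b'(X^T\beta)$ is conditionally sub-Gaussian. By \eqref{moments},
$$n'EU^2=\{1+O(\epsilon\ell^{3/2})\}\sigma_j^2,\qquad n'E|U|^k\le r\,k!\,(C\sqrt\ell\,\|v\|)^k\quad(k\ge3).$$

Let $\tau_j^2=2(1+\gamma)H\sigma_j^2$ and $t=\tau_j/\sigma_j^2$. Expanding the exponential gives
$$\log Ee^{\pm tN_j}\le(1+\gamma+o(1))H+Cr(\ell H/r)^{3/2}=(1+\gamma+o(1))H .$$
Since $x_+^2\le Ct^{-2}e^{tx}$, it follows that $E(|N_j|-\tau_j)_+^2\le C\sigma_j^2e^{-H}$. The zero coordinates of $\beta$ thus contribute at most $Cs/r=o(sH/r)$ in total. A nonzero coordinate contributes at most $E(\tau_j+|N_j|)^2=(1+o(1))\tau_j^2$.

It remains to sum $\sigma_j^2$ over the support. Let $\Gamma$ project onto the eigenvectors of $M$ with eigenvalues below $(1-\gamma)J_\pi$, and let $k$ be its rank. Since $w$ is bounded, \eqref{quad} gives
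$$\gamma J_\pi k\le\tr\{(J_\pi I-M)\Gamma\}\le Cr(\sqrt{k\ell}+\ell).$$
Hence $k\le C\ell=o(s)$. We also have $M^{-1}\preceq I/\{(1-\gamma)J_\pi\}+C\Gamma/r$. Therefore
$$\sum_{j:\beta_j\ne0}\sigma_j^2\le\frac{(1+o(1))s}{(1-\gamma)(1-5\gamma)J(\beta)} .$$
Multiply by $2(1+\gamma)H$. Let $n\to\infty$, then $a\to\infty$, and then $\gamma\to0$.\qed

\end{document}
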